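\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\proofname}{\textnormal{\textsf{Proof}}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
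\newtheorem{Definition}[Theorem]{\sc Definition}

\begin{document}

\title{Transitive Algebras on $H^2(\mathbb{D}^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson proved in 1967 that a weakly closed transitive algebra which
contains the shift on $H^2(\D)$ contains every bounded operator. We
prove that this theorem fails in several variables. For each
$n\ge 2$ there is a weakly closed algebra $\cla$ without nontrivial
invariant subspaces such that
\[M_{z_1},\ldots,M_{z_n}\in\cla\neq\clb(H^2(\D^n)).\]
Such an algebra also exists on every nonzero submodule of
$H^2(\D^n)$, and on the Bergman module of every bounded domain. In
particular, the transitive algebra problem for the Bergman shift has
a negative answer. For the kernels
$(1-\langle\bm z,\bm w\rangle)^{-s}$, $s>0$, on the unit ball, we find
that Arveson's theorem holds if and only if $s\le 1$. We also treat
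the Jordan blocks of $H^2(\D^n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D^n$ be the unit polydisc in $\C^n$ and $\T^n$ the unit torus.
The \textit{Hardy space} $H^2(\D^n)$ consists of the holomorphic
functions on $\D^n$ with square summable Taylor coefficients. All
Hilbert spaces below are complex and separable, and $\clb(\clh)$
denotes the algebra of bounded operators on $\clh$.

A commuting $n$-tuple of bounded operators makes $\clh$ a
\textit{Hilbert module} over $\C[\bm z]=\C[z_1,\ldots,z_n]$. We write
$M_p$ for the operator by which a polynomial $p$ acts. On a space of
holomorphic functions such as $H^2(\D^n)$, this is multiplication by
$p$. A \textit{submodule} is a closed subspace invariant under every
$M_p$. Its orthogonal complement, with the compressed action, is a
\textit{quotient module}.

A unital algebra $\cla\subseteq\clb(\clh)$ is \textit{transitive} if
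its only closed invariant subspaces are $\{0\}$ and $\clh$. The term
\textit{weakly closed} refers to the weak operator topology.

\begin{Definition}
A nonzero Hilbert module $\clh$ has the transitive algebra property
if $\clb(\clh)$ is the only weakly closed transitive algebra on $\clh$
that contains $M_{z_1},\ldots,M_{z_n}$.
\end{Definition}

\noindent\textsf{Transitive algebras on $H^2(\D)$:} Arveson's density
theorem \cite{A} says that $H^2(\D)$ has the transitive algebra
property. By Beurling's theorem, so do its nonzero submodules.
Arveson's proof rests on the structure of shift invariant subspaces,
which forces a closed, densely defined operator commuting with the
shift to be a multiplication operator.

\medskip

\noindent\textsf{Transitive algebras on $H^2(\D^n)$ ($n>1$):} A basic
question about the Hardy module is how much of the one variable
theory it retains. For a \textit{doubly commuting} quotient module
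$\clq$, that is, one on which each $M_{z_i}$ commutes with $M_{z_j}^*$
for $j\ne i$, Sarkar \cite{S} proved that
\begin{equation}\label{jordan}
\clq=\clq_1\otimes\cdots\otimes\clq_n,
\end{equation}
where each $\clq_i$ is a quotient module of $H^2(\D)$. The proper
quotient modules of this form are the \textit{Jordan blocks} of
$H^2(\D^n)$; for recent work on their invariant subspaces see
\cite{BSS}. General submodules admit no comparable description, and
Arveson's proof does not carry over.

\medskip

Arveson's theorem was extended to shifts of finite multiplicity by
Nordgren \cite{N1} and to the Dirichlet shift by Richter \cite{Ri}.
Cheng, Guo and Wang \cite{CGW} proved it for the multiplier algebras
of analytic function spaces with a complete Nevanlinna--Pick kernel;
see \cite{BDFP} for an abstract approach. These results cover neither
$H^2(\D^n)$ nor the Bergman space $L^2_a(\D)$, and to our knowledge
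both cases have remained open. The closest work is that of Aleman,
Perfekt, Richter and Sundberg \cite{APRS}. They constructed invariant
graph subspaces for the Bergman shift whose algebras have no
nontrivial invariant subspace defined by linear relations among the
graph transformations.

In this paper we settle both cases. Our main results are as follows.
\begin{enumerate}
\item A nonzero submodule of $H^2(\D^n)$, in particular $H^2(\D^n)$
itself, has the transitive algebra property if and only if $n=1$
(Theorem \ref{hardy}).
\item The Bergman module of a bounded domain in $\C^n$, $n\ge1$,
never has the transitive algebra property (Theorem \ref{bergman}).
\item The module on the unit ball with kernel
$(1-\langle\bm z,\bm w\rangle)^{-s}$, $s>0$, has the property if and
only if $s\le1$ (Corollary \ref{scale}). Thus the theorem of
\cite{CGW} is sharp on this scale.
\end{enumerate}

Kadison's transitive algebra problem asks whether a proper weakly
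closed transitive algebra exists at all. One of our ingredients is a
nonscalar bounded operator $T$ whose commutant $\{T\}'$ is
transitive. We recall the existence of such an operator, and the idea
of obtaining it from a direct integral of unicellular bilateral
shifts, from the preprint \cite{O}, which we cite from memory. We
claim no novelty for this ingredient. We prove it in full, so that
nothing below depends on \cite{O}.

An algebra of the form $\{T\}'$ cannot itself answer our question.
A bounded operator commuting with the module action on $H^2(\D^n)$ is
a multiplier $M_\varphi$. If $\varphi$ is not constant, then the
closure of the range of $M_\varphi-\varphi(0)I$ is a nontrivial
invariant subspace of $\{M_\varphi\}'$. Our main step is to transfer
$T$ to an \textit{unbounded} closed operator that commutes with the
module action. For this we construct bounded operators
$J_a:\ell^2\to\clh$ and $L_b:\clh\to\ell^2$ with
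\[L_bM_pJ_a\in\C I\qquad(p\in\C[\bm z]).\]
Equations of this kind are familiar from the dilation theory of dual
algebras \cite{BFP}. The new point is that the solution is complete
on both sides: the ranges of the $J_a$ span $\clh$, and the $L_b$
separate its points.

The paper is arranged as follows. Section 2 contains the construction
of $T$ and two factorization lemmas. In Section 3 we build transitive
algebras over every module with a certain factorization property.
In Section 4 we verify this property and obtain (1)--(3). Section 5
concerns Jordan blocks.

\section{Preparatory results}

This section has two independent parts. The first produces an
operator with transitive commutant.

Let $X$ be the set of sequences $\omega=(\omega_k)_{k\ge1}$ in
$\{-1,1\}$ in which both signs occur infinitely often, with the fair
coin tossing measure $\mathbb P$. Put $\gamma_k=e^{-k!}$. Given
$\omega\in X$, list the numbers $\gamma_k$ with $\omega_k=1$ in
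decreasing order as $\beta_0(\omega),\beta_1(\omega),\ldots$, and those
with $\omega_k=-1$ in decreasing order as
$\beta_{-1}(\omega),\beta_{-2}(\omega),\ldots$. Define a contraction on
$\ell^2(\Z)$ by
\[S_\omega e_m=\beta_m(\omega)e_{m+1}\qquad(m\in\Z).\]
Let $\rho_m=\rho_m(\omega)$ be the decreasing sequence determined by
$\rho_0=1$ and $\rho_{m+1}=\beta_m\rho_m$. Since
$\gamma_k\le\gamma_1\cdots\gamma_{k-1}$, we have
\begin{equation}\label{rho}
\rho_m\le\min\{\gamma_m,\rho_{m-1}^2\},\qquad
\rho_{-m}^{-1}\le\min\{\gamma_m,\rho_{-m+1}^{-2}\}\qquad(m\ge1).
\end{equation}
For $r\in\Z\cup\{\pm\infty\}$ let $\cln_r$ be the closed span of
$\{e_m:m\ge r\}$.

Bilateral shifts with only these invariant subspaces were found by
Domar \cite{D}. For our weights there is a short proof.

\begin{Lemma}\label{unicellular}
Every closed invariant subspace of $S_\omega$ is one of the $\cln_r$.
\end{Lemma}

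\begin{proof}
Let $\clm$ be a nontrivial invariant subspace, and let $f\in\clm$ and
$g\in\clm^\perp$ be unit vectors. We claim that $f_pg_q=0$ whenever
$p\le q$. This will prove the lemma. Indeed, if $r$ is the infimum of
the union of the supports of the vectors in $\clm$, then
$\clm\subseteq\cln_r$, and the claim gives $\clm^\perp\perp\cln_r$.

Put $F_m=|f_m|/\rho_m\le1/\rho_m$ and $G_m=|g_m|\rho_m\le\rho_m$. For
$l<m$ we have
\begin{equation}\label{FG}
F_lG_m\le G_m^{1/2}\ \text{ if }G_m\le1,\qquad
F_lG_m\le F_l^{1/2}\ \text{ if }F_l\le1.
\end{equation}
For the first inequality, note that $F_l\le1$ when $l\le0$, and that
$G_m\le\rho_{l+1}\le\rho_l^2$ when $l\ge1$. For the second, note that
$G_m\le1$ when $m\ge0$, and that $F_l\le\rho_{m-1}^{-1}\le\rho_m^{-2}$
when $m\le-1$.

Suppose that $f_{p_0}g_{q_0}\ne0$ with $p_0<q_0$. Consider the family
of numbers
\[F_l\quad(l\le p_0),\qquad G_m\quad(m\ge q_0).\]
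By \eqref{rho}, the sum $C$ of their fourth roots is finite, and only
$o(N)$ of them are at least $\exp(-12^N)$ as $N\to\infty$. Hence
infinitely many of the disjoint intervals $[\tau^{12},\tau)$, where
$\tau=\exp(-12^N)$, contain no member of the family. Fix such a
$\tau$ with $\tau\le\min\{F_{p_0},G_{q_0}\}$ and $C\tau<1$.

Let $p\le p_0$ be the least index with $F_p\ge\tau$, and $q\ge q_0$
the greatest index with $G_q\ge\tau$. Then $F_l<\tau^{12}$ for $l<p$
and $G_m<\tau^{12}$ for $m>q$. Now
\[0=\langle S_\omega^{q-p}f,g\rangle
=\sum_{j\in\Z}\frac{f_{p+j}}{\rho_{p+j}}\,
\overline{g_{q+j}}\,\rho_{q+j}.\]
Isolating the term $j=0$ and using \eqref{FG}, we get
\[\tau^2\le F_pG_q\le\sum_{m>q}G_m^{1/2}+\sum_{l<p}F_l^{1/2}
\le C\tau^3,\]
a contradiction. So the claim holds for $p<q$.

Finally, if $f_pg_p\neq0$, then what we have just proved gives $f_l=0$
for $l<p$ and $g_m=0$ for $m>p$. Thus
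$\langle f,g\rangle=f_p\overline{g_p}\ne0$, which is again impossible.
\end{proof}

\begin{Proposition}\label{T}
On $\clk=L^2(X,\mathbb P;\ell^2(\Z))$ define
$(Tf)(\omega)=S_\omega f(\omega)$. Then $T$ is not a scalar, and
$\{T\}'$ is transitive.
\end{Proposition}

\begin{proof}
The first assertion is clear. Let $\sigma_k:X\to X$ change the $k$th
sign. Suppose that $\omega_k=-1$, and put $\omega'=\sigma_k\omega$.
The places occupied by $\gamma_1,\ldots,\gamma_k$ in the sequence
$\beta(\omega)$ form an interval $I$ of $k$ integers. In
$\beta(\omega')$ they form the interval $I+1$, and
\[\beta_{m+1}(\omega')=\beta_m(\omega)\qquad(m\notin I).\]
Set $c_m=\rho_{m+1}(\omega')/\rho_m(\omega)$. Then
$c_0=\beta_0(\omega')\in[\gamma_k,1]$. The ratio
$c_{m+1}/c_m=\beta_{m+1}(\omega')/\beta_m(\omega)$ equals $1$ for
$m\notin I$ and lies in $[\gamma_k,\gamma_k^{-1}]$ for $m\in I$.
Therefore $\gamma_k^{k+1}\le c_m\le\gamma_k^{-k}$ for all $m$. Define
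\[D_{k,\omega}e_m=c_me_{m+1},\qquad D_{k,\omega'}=D_{k,\omega}^{-1}.\]
For fixed $k$ these operators are uniformly bounded and depend
measurably on the point of $X$. They satisfy
$D_{k,\omega}S_\omega=S_{\sigma_k\omega}D_{k,\omega}$ for every
$\omega\in X$. Since $\sigma_k$ preserves $\mathbb P$, the formula
\[(V_kf)(\sigma_k\omega)=D_{k,\omega}f(\omega)\]
defines a bounded operator $V_k\in\{T\}'$.

Let $\clm$ be a closed subspace invariant under $\{T\}'$. It reduces
the multiplications by scalar functions in $L^\infty(X)$, so it is the
direct integral of a measurable field of closed subspaces
$\clm_\omega$. Almost every $\clm_\omega$ is invariant under
$S_\omega$. By Lemma \ref{unicellular},
$\clm_\omega=\cln_{r(\omega)}$ almost everywhere. The function $r$ is
measurable, because $r(\omega)\le m$ exactly when
$e_m\in\clm_\omega$.

Applying $V_k$ to the vectors $1_{\{r\le m\}}e_m\in\clm$ gives
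$r(\sigma_k\omega)\le r(\omega)-\omega_k$ almost everywhere. The same
inequality at $\sigma_k\omega$ is the reverse inequality. Hence
\[r(\sigma_k\omega)=r(\omega)-\omega_k\quad\text{almost everywhere.}\]
For $m\in\Z$, the set $E=\{r=m\}$ thus satisfies
$\mathbb P(E\cap\sigma_kE)=0$ for all $k$. Approximating $E$ by sets
that depend on finitely many signs shows that
$\mathbb P(E\mathbin{\triangle}\sigma_kE)\to0$. So $E$ is null, and
$r=\pm\infty$ almost everywhere.

The indicator of $\{r=-\infty\}$ is invariant under every $\sigma_k$.
All its nonconstant Walsh coefficients therefore vanish, and it is
constant. Thus $\clm=\{0\}$ or $\clm=\clk$.
\end{proof}

The second part of this section concerns factorization of linear
functionals. The next definition is a variant of property $X_{0,1}$
from the theory of dual algebras \cite{BFP}, which grew out of
Brown's work \cite{Br}. Unlike \cite{BFP}, we use only a dense set of
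vectors and leave the norm on functionals free. We shall need this
freedom on the ball.

\begin{Definition}\label{fact}
A nonzero Hilbert module $\clh$ has the factorization property if
there are a dense linear subspace $\cld\subseteq\clh$, a normed space
$\clf$ and a sesquilinear map $[\cdot,\cdot]:\cld\times\cld\to\clf$
satisfying the following conditions.

\textup{(F1)} For every $p\in\C[\bm z]$ there is $\hat p\in\clf^*$
with $\hat p([x,y])=\langle M_px,y\rangle$ for all $x,y\in\cld$, and
$\|\hat1\|\le1$.

\textup{(F2)} Every $\Lambda\in\clf$ with $\|\Lambda\|\le1$ is
attainable. This means that for each $\eps>0$ and each finite set
$W\subseteq\cld$ there are $u,v\in\cld$ of norm at most $1$ with
\[\|[u,v]-\Lambda\|<\eps,\qquad\|[u,w]\|<\eps,\qquad\|[w,v]\|<\eps
\qquad(w\in W).\]
\end{Definition}

By (F1) we have $|\langle x,y\rangle|\le\|[x,y]\|$. The arguments in
the next two lemmas are standard in dual algebra theory.

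\begin{Lemma}\label{matrix}
Let $\clh$ have the factorization property. Let
$(\Lambda_{\mu\nu})$ be a finite matrix over $\clf$, and let
$s_{\mu\nu},t_{\mu\nu}\ge0$ satisfy
$\|\Lambda_{\mu\nu}\|\le s_{\mu\nu}t_{\mu\nu}$. For each $\eta>0$ and
each finite $W\subseteq\cld$ there are $u_\mu,v_\nu\in\cld$ such that
\[\|u_\mu\|\le\sum_\nu s_{\mu\nu},\qquad
\|v_\nu\|\le\sum_\mu t_{\mu\nu},\]
and, for all $\mu,\nu$ and $w\in W$,
\[\|[u_\mu,v_\nu]-\Lambda_{\mu\nu}\|<\eta,\qquad
\|[u_\mu,w]\|<\eta,\qquad\|[w,v_\nu]\|<\eta.\]
\end{Lemma}

\begin{proof}
Take the pairs $(\mu,\nu)$ one at a time. By (F2) and scaling, choose
$u_{\mu\nu},v_{\mu\nu}\in\cld$ of norms at most $s_{\mu\nu}$ and
$t_{\mu\nu}$ such that
\[[u_{\mu\nu},v_{\mu\nu}]-\Lambda_{\mu\nu},\qquad[u_{\mu\nu},w],\qquad
[w,v_{\mu\nu}]\]
have norm less than $\eps$. Here $w$ runs over $W$ and all the vectors
chosen earlier. For distinct pairs we then have
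$\|[u_{\mu\nu},v_{\mu'\nu'}]\|<\eps$, whichever pair came first. For
small $\eps$, the vectors $u_\mu=\sum_\nu u_{\mu\nu}$ and
$v_\nu=\sum_\mu v_{\mu\nu}$ have the required properties.
\end{proof}

For a bounded domain $\Omega\subseteq\C^n$, let $\clf_\Omega$ be the
closed linear span in $H^\infty(\Omega)^*$ of the point evaluations
$\ev_\lambda$, $\lambda\in\Omega$. By Cauchy's estimates, the map
$\lambda\mapsto\ev_\lambda$ is holomorphic in norm. In particular,
evaluations of derivatives also belong to $\clf_\Omega$. A set
$E\subseteq\Omega$ is \textit{dominating} if
$\sup_E|\varphi|=\|\varphi\|_\infty$ for all
$\varphi\in H^\infty(\Omega)$.

\begin{Lemma}\label{criterion}
Let $\cld$ be a dense linear subspace of a nonzero Hilbert module
$\clh$. Let $[\cdot,\cdot]:\cld\times\cld\to\clf_\Omega$ be
sesquilinear, with $[x,y](p)=\langle M_px,y\rangle$ for all
polynomials $p$. If $\ev_\lambda$ is attainable for all $\lambda$ in a
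dominating set $E$, then $\clh$ has the factorization property.
\end{Lemma}

\begin{proof}
Condition (F1) holds with $\hat p(\Lambda)=\Lambda(p)$. The set of
attainable elements is clearly closed and balanced. To see that it is
convex, let $\Lambda_1,\Lambda_2$ be attainable and $0<t<1$. Choose
$u_1,v_1$ for $(\Lambda_1,\eps,W)$, and then $u_2,v_2$ for
$(\Lambda_2,\eps,W\cup\{u_1,v_1\})$. Put
\[u=\sqrt t\,u_1+\sqrt{1-t}\,u_2,\qquad
v=\sqrt t\,v_1+\sqrt{1-t}\,v_2.\]
Then $\|u\|^2,\|v\|^2\le1+\eps$. Moreover,
$[u,v]-t\Lambda_1-(1-t)\Lambda_2$, $[u,w]$ and $[w,v]$ have norm at
most $2\eps$ for $w\in W$. Dividing $u$ and $v$ by $\sqrt{1+\eps}$ and
taking $\eps$ small proves convexity.

Now let $\Phi\in\clf_\Omega^*$ have modulus at most $1$ on the
attainable elements. The function
$\varphi(\lambda)=\Phi(\ev_\lambda)$ is bounded and holomorphic, and
$\|\varphi\|_\infty\le1$ because $E$ is dominating. By linearity and
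continuity, $\Phi(\Lambda)=\Lambda(\varphi)$ for all
$\Lambda\in\clf_\Omega$. Hence $\|\Phi\|\le1$, and (F2) follows from
the Hahn--Banach theorem.
\end{proof}

\section{Transitive Algebras}

Here we prove that a module with the factorization property does not
have the transitive algebra property. Most of the work is in the
following proposition.

\begin{Proposition}\label{realization}
Let $\clh$ have the factorization property. There are bounded
operators $J_a:\ell^2\to\clh$ and $L_b:\clh\to\ell^2$, $a,b\ge1$, such
that
\[\bigvee_a\ran J_a=\clh,\qquad\bigcap_b\ker L_b=\{0\},\]
and $L_bM_pJ_a$ is a scalar multiple of the identity for all $a,b$
and all $p\in\C[\bm z]$.
\end{Proposition}

\begin{proof}
We obtain the vectors $J_ae_i$ and $L_b^*e_j$ as limits of finite
arrays. Consider data consisting of integers $r,r',N\ge1$ and
\[x_{a,i},\,y_{b,j}\in\cld,\qquad c_{ab}\in\clf,\qquad A_a,B_b\ge2,\]
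where $1\le a\le r$, $1\le b\le r'$ and $1\le i,j\le N$. Define
$X_a,Y_b:\C^N\to\clh$ by $X_ae_i=x_{a,i}$ and $Y_be_j=y_{b,j}$. The
\textit{defect} of the data is
\[d=\sum_{a,b,i,j}\big\|[x_{a,i},y_{b,j}]-\delta_{ij}c_{ab}\big\|^{1/2}.\]
We call the data a \textit{system} if
\begin{equation}\label{S1}
d<1,\qquad\|X_a\|+d<A_a,\qquad\|Y_b\|+d<B_b,
\end{equation}
and
\begin{equation}\label{S2}
\|c_{ab}\|\le2^{-a-b-2}A_aB_b
\end{equation}
for all $a,b$.

We describe four operations that turn a system into another one. Each
depends on a prescribed $\eps>0$, which we are free to decrease. None
of them changes an existing $c_{ab}$, $A_a$ or $B_b$. In every use of
Lemma \ref{matrix}, the set $W$ contains all the vectors of the given
system, and $o(1)$ refers to the limit $\eta\to0$.

\smallskip
\noindent\textsf{Step 1.} \textit{We can increase $N$ by one, keeping
the old vectors and increasing the defect by less than $\eps$.}

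By \eqref{S2}, Lemma \ref{matrix} applies to $\Lambda_{ab}=c_{ab}$
with $s_{ab}=2^{-b-1}A_a$ and $t_{ab}=2^{-a-1}B_b$. Put
$x_{a,N+1}=u_a$ and $y_{b,N+1}=v_b$. Each new term of the defect is
$o(1)$. Also $\|u_a\|\le A_a/2$, and
$\langle u_a,x_{a,i}\rangle=o(1)$ for $i\le N$. So the enlarged
operator $X_a$ has norm at most
\[\max\{\|X_a\|,A_a/2\}+o(1),\]
and likewise for $Y_b$. Since $d<1$ and $A_a,B_b\ge2$, the inequalities
\eqref{S1} persist for small $\eta$.

\smallskip
\noindent\textsf{Step 2.} \textit{Given $h\in\cld$, we can increase
$r$ so that $h$ is a sum of $N$ of the vectors $x_{a,i}$. Each old
vector moves by less than $\eps$, and the defect increases by less
than $\eps$.}

Introduce $N$ new indices $r+1,\ldots,r+N$, and put
\[c_{r+l,b}=[h,y_{b,l}]\qquad(1\le l\le N).\]
Apply Lemma \ref{matrix}, with $h$ included in $W$, to
\[\Lambda_{\mu\nu}=\delta_{ij}c_{r+l,b},\qquad\mu=(l,i),\quad
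\nu=(b,j).\]
Take all $t_{\mu\nu}$ equal to a number $t>0$ with
$\sum_{\mu,\nu}t_{\mu\nu}<\eps$, and take
$s_{\mu\nu}=\|\Lambda_{\mu\nu}\|/t$. The vectors $u_{l,i}$ may be
large, but $\sum\|v_{b,j}\|<\eps$. Replace $y_{b,j}$ by
$y'_{b,j}=y_{b,j}+v_{b,j}$, and define
\[x_{r+1,1}=h-\sum_{l=2}^Nu_{l,l},\qquad
x_{r+l,i}=u_{l,i}\quad\text{for }(l,i)\ne(1,1).\]
Then $h=\sum_{l=1}^Nx_{r+l,l}$. By the lemma,
\[[x_{a,i},y'_{b,j}]=[x_{a,i},y_{b,j}]+o(1)\qquad(a\le r),\]
and
\[[u_{l,i},y'_{b,j}]=\delta_{ij}c_{r+l,b}+o(1),\qquad
[h,y'_{b,j}]=c_{r+j,b}+o(1).\]
The exceptional vector therefore satisfies the required equations as
well:
\[[x_{r+1,1},y'_{b,j}]
=c_{r+j,b}-\sum_{l=2}^N\delta_{lj}c_{r+l,b}+o(1)
=\delta_{1j}c_{r+1,b}+o(1).\]
So the new defect is $d+o(1)$. If $\eps$ and then $\eta$ are small,
\eqref{S1} persists for the old indices. Having fixed all the vectors,
choose $A_{r+1},\ldots,A_{r+N}\ge2$ so large that \eqref{S1} and
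\eqref{S2} hold for the new indices.

\smallskip
\noindent\textsf{Step 3.} \textit{The statement of Step 2 holds with
$r'$ and $y_{b,j}$ in place of $r$ and $x_{a,i}$.}

Put $c_{a,r'+l}=[x_{a,l},h]$ and exchange the roles of the two
families in Step 2.

\smallskip
\noindent\textsf{Step 4.} \textit{We can make the defect less than
$\eps$, moving each vector by at most $d$.}

Apply Lemma \ref{matrix} with $\mu=(a,i)$, $\nu=(b,j)$ and
\[\Lambda_{\mu\nu}=\delta_{ij}c_{ab}-[x_{a,i},y_{b,j}],\qquad
s_{\mu\nu}=t_{\mu\nu}=\|\Lambda_{\mu\nu}\|^{1/2}.\]
Add $u_{a,i}$ to $x_{a,i}$ and $v_{b,j}$ to $y_{b,j}$. The new defect
is $o(1)$. Since $\sum\|u_{a,i}\|\le d$ and $\sum\|v_{b,j}\|\le d$, the
new operators have norms at most $\|X_a\|+d$ and $\|Y_b\|+d$. These
bounds do not depend on $\eta$ and are less than $A_a$ and $B_b$. Hence
\eqref{S1} holds for small $\eta$.

\smallskip
We now iterate. Let $(h_m)_{m\ge1}$ be a sequence in $\cld$ every tail
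of which is dense in $\clh$, and let $\eps_m=2^{-m-2}$. Begin with
$r=r'=N=1$, $x_{1,1}=y_{1,1}=0$, $c_{11}=0$ and $A_1=B_1=2$.

Round $m$ starts from a system with $N=m$ and defect less than
$\eps_m$. Perform Steps 1, 2 and 3 with $\eps=\eps_m$ and $h=h_m$. The
defect is now less than $4\eps_m$. Then perform Step 4 with
$\eps=\eps_{m+1}$. No vector moves by more than $6\eps_m$ in this
round.

Every vector therefore converges in $\clh$. Denote the limits again
by $x_{a,i}$ and $y_{b,j}$, where all the indices now run over the
positive integers. By \eqref{S1}, the formulae $J_ae_i=x_{a,i}$ and
$L_b^*e_j=y_{b,j}$ define operators of norms at most $A_a$ and $B_b$.
The defects tend to zero, so (F1) gives
\[\langle M_px_{a,i},y_{b,j}\rangle=\delta_{ij}\,\hat p(c_{ab}).\]
That is, $L_bM_pJ_a=\hat p(c_{ab})I$.

At one stage of round $m$, the vector $h_m$ is a sum of $m+1$ of the
vectors $x_{a,i}$. Each of these moves by at most $12\eps_m$
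afterwards. So the distance from $h_m$ to $\bigvee_a\ran J_a$ is at
most $12(m+1)\eps_m$, which tends to zero. Hence
$\bigvee_a\ran J_a=\clh$. In the same way $\bigvee_b\ran L_b^*=\clh$,
which says that $\bigcap_b\ker L_b=\{0\}$.
\end{proof}

Let $R$ be a closed, densely defined operator in $\clh$ with graph
$\clg$. Its \textit{commutant} is
\[\{R\}'=\{A\in\clb(\clh):(A\oplus A)\clg\subseteq\clg\}.\]
This is a weakly closed unital algebra.

\begin{Theorem}\label{main}
Let $\clh$ have the factorization property. Then there is a closed,
densely defined operator $R$ in $\clh$ such that $\{R\}'$ is transitive
and
\[M_{z_1},\ldots,M_{z_n}\in\{R\}'\ne\clb(\clh).\]
In particular, $\clh$ does not have the transitive algebra property.
\end{Theorem}

\begin{proof}
Take $T$ and $\clk$ from Proposition \ref{T}, identify $\clk$ with
$\ell^2$, and take $J_a,L_b$ from Proposition \ref{realization}. Define
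\[\clg=\{(f,g)\in\clh\oplus\clh:\ L_bM_pg=TL_bM_pf
\text{ for all }b\text{ and }p\}.\]
This is a closed subspace, invariant under each
$M_{z_i}\oplus M_{z_i}$. If $(0,g)\in\clg$, then $L_bg=0$ for all $b$,
so $g=0$. Thus $\clg$ is the graph of a closed operator $R$. Since
$L_bM_pJ_a$ is a scalar,
\begin{equation}\label{graph}
(J_a\xi,J_aT\xi)\in\clg\qquad(\xi\in\clk).
\end{equation}
In particular, $R$ is densely defined.

Let $Y\in\{T\}'$ and $(f,g)\in\clg$. With $\xi=YL_bf$ we have
\[(J_aYL_bf,\,J_aYL_bg)=(J_a\xi,\,J_aT\xi)\in\clg.\]
Hence $J_aYL_b\in\{R\}'$ for all $a,b$.

Now let $\clm$ be a closed subspace invariant under $\{R\}'$, and let
$0\ne f\in\clm$. Choose $b$ with $L_bf\ne0$. By Proposition \ref{T},
the vectors $YL_bf$, $Y\in\{T\}'$, are dense in $\clk$. So $\clm$
contains $\ran J_a$ for every $a$, and $\clm=\clh$. This proves
transitivity.

Finally, some $J_a$ is nonzero and the $L_b$ separate points, so there
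are $a,b$ with $L_bJ_a=cI$ and $c\ne0$. If $A\in\{R\}'$, then
$(AJ_a\xi,AJ_aT\xi)\in\clg$ by \eqref{graph}, and therefore $L_bAJ_a$
commutes with $T$. Choose $Z\in\clb(\clk)$ that does not commute with
$T$. The operator $A=J_aZL_b$ satisfies $L_bAJ_a=c^2Z$, so it does not
belong to $\{R\}'$.
\end{proof}

The algebra $\{R\}'$ is not self-adjoint, since the only transitive von
Neumann algebra is $\clb(\clh)$. Thus the reductive algebra problem
over $\clh$ (see \cite{RR}, \cite{CGW}) also has a negative answer.

\section{Submodules}

We now apply Theorem \ref{main} to spaces of holomorphic functions.
Let $\clh$ be either $H^2(\D^n)$, with $\Omega=\D^n$, or the Bergman
space $L^2_a(\Omega)$ of a bounded domain. For $x,y\in\clh$ put
\begin{equation}\label{bracket}
[x,y](\varphi)=\langle\varphi x,y\rangle\qquad
(\varphi\in H^\infty(\Omega)).
\end{equation}
Then $\|[x,y]\|\le\|x\|\|y\|$. If $y$ is the reproducing kernel at
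$\lambda$, then $[x,y]=x(\lambda)\ev_\lambda$. The kernels span $\clh$,
so $[x,y]\in\clf_\Omega$ for all $x,y$.

We write $P_c$ for the Poisson kernel of $c\in\D$ on $\T$, and
$f_\zeta(t)=f(t\zeta)$, $t\in\D$, for the slices of a function $f$. We
shall use the fact that a bounded sequence in $L^2$ which tends to zero
almost everywhere tends to zero weakly.

\begin{Theorem}\label{hardy}
A nonzero submodule $\cls$ of $H^2(\D^n)$ has the transitive algebra
property if and only if $n=1$.
\end{Theorem}

\begin{proof}
If $n=1$, then $\cls$ is unitarily equivalent to $H^2(\D)$ by
Beurling's theorem, and Arveson's theorem applies. Let $n\ge2$. We
check the hypothesis of Lemma \ref{criterion} for $\cld=\cls$ and the
map \eqref{bracket}.

Let $\Gamma=\{\zeta\in\T^n:\zeta_1=1\}\cong\T^{n-1}$, with normalized
Haar measure. Expanding in homogeneous polynomials shows that
\begin{equation}\label{slices}
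\langle x,y\rangle=\int_\Gamma\langle x_\xi,y_\xi\rangle_{H^2(\D)}\,d\xi
\qquad(x,y\in H^2(\D^n)).
\end{equation}
Fix $0\ne f\in\cls$. Then $0\ne f_\zeta\in H^2(\D)$ for almost every
$\zeta\in\Gamma$. Let
\[\kappa_k(\xi)=\prod_{i=2}^n\frac1{k+1}
\Big|\sum_{j=0}^k\xi_i^j\Big|^2\]
be the Fej\'er kernel on $\Gamma$. Since $n\ge2$, it tends to zero
almost everywhere. Put
\[\Delta_k(\zeta)=\int_\Gamma\|f_\xi-f_\zeta\|^2\,
\kappa_k(\bar\zeta\xi)\,d\xi.\]
Translation is continuous in $L^2(\Gamma;H^2(\D))$, so
$\int_\Gamma\Delta_k\to0$. We restrict $k$ to a subsequence along which
$\Delta_k\to0$ almost everywhere. Let $\Gamma_0$ be the set of full
measure on which this holds and $0\ne f_\zeta\in H^2(\D)$. The closure
of
\[E=\{c\zeta:c\in\D,\ \zeta\in\Gamma_0\}\]
contains every torus $r\T^n$ with $r<1$, so $E$ is dominating.

Fix $c\in\D$, $\zeta\in\Gamma_0$ and $\eps>0$. The polynomial multiples
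of the outer factor of $f_\zeta$ are dense in $H^2(\D)$. Using them to
approximate the normalized Szeg\H{o} kernel at $c$, we find a
polynomial $q$ in one variable with
\begin{equation}\label{q}
\|qf_\zeta\|<1,\qquad
\big\||qf_\zeta|^2-P_c\big\|_{L^1(\T)}<\eps.
\end{equation}
Define $u_k\in\cls$ by
\[u_k(\bm z)=q(z_1)f(\bm z)\prod_{i=2}^n\Big(\frac1{\sqrt{k+1}}
\sum_{j=0}^k(\bar\zeta_iz_i)^jz_1^{k-j}\Big).\]
The product is a homogeneous polynomial whose squared modulus at
$\xi\in\Gamma$ is $\kappa_k(\bar\zeta\xi)$. So \eqref{slices} gives
\[[u_k,u_k](\varphi)=\int_\Gamma
\langle\varphi_\xi\,qf_\xi,\,qf_\xi\rangle\,
\kappa_k(\bar\zeta\xi)\,d\xi.\]
Let $\|\varphi\|_\infty\le1$. Replacing $f_\xi$ by $f_\zeta$ in both
places changes this integral by at most
\[\|q\|_\infty^2\big(\Delta_k(\zeta)
+2\|f_\zeta\|\Delta_k(\zeta)^{1/2}\big),\]
which tends to zero. Taking $\varphi=1$, we see that
$\|u_k\|\to\|qf_\zeta\|<1$. By \eqref{q},
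\[|\langle\varphi_\xi\,qf_\zeta,\,qf_\zeta\rangle-\varphi(c\xi)|<\eps
\qquad(\xi\in\Gamma).\]
Since $\xi\mapsto\ev_{c\xi}$ is norm continuous, it follows that
\[\limsup_k\big\|[u_k,u_k]-\ev_{c\zeta}\big\|\le\eps.\]

For $w\in\cls$, both $\|[u_k,w]\|$ and $\|[w,u_k]\|$ are at most
$\int_\Gamma\|(u_k)_\xi\|\,\|w_\xi\|\,d\xi$. The functions
\[\xi\mapsto\|(u_k)_\xi\|=\kappa_k(\bar\zeta\xi)^{1/2}\|qf_\xi\|\]
are bounded in $L^2(\Gamma)$ and tend to zero almost everywhere. Hence
these integrals tend to zero.

As $\eps$ was arbitrary, $\ev_{c\zeta}$ is attainable. Lemma
\ref{criterion} and Theorem \ref{main} now give the result.
\end{proof}

For Bergman modules the failure occurs already in one variable.

\begin{Theorem}\label{bergman}
Let $\Omega\subseteq\C^n$, $n\ge1$, be a bounded domain, and let $\cls$
be a nonzero closed subspace of $L^2_a(\Omega)$ invariant under
multiplication by $H^\infty(\Omega)$. Then $\cls$ does not have the
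transitive algebra property. In particular, the Bergman shift lies in
a proper weakly closed transitive subalgebra of $\clb(L^2_a(\D))$.
\end{Theorem}

\begin{proof}
Fix $\lambda\in\Omega$, and let $\cls_k$ be the space of functions in
$\cls$ that vanish to order at least $k$ at $\lambda$. These closed
subspaces are nonzero and decrease to $\{0\}$. So for infinitely many
$k$ there is a unit vector $u_k\in\cls_k\ominus\cls_{k+1}$. Since
$(\varphi-\varphi(\lambda))u_k\in\cls_{k+1}$ for all
$\varphi\in H^\infty(\Omega)$, we have
\[[u_k,u_k]=\ev_\lambda.\]
The $u_k$ are orthonormal, so they tend to zero pointwise on $\Omega$.
For $w\in\cls$, both $\|[u_k,w]\|$ and $\|[w,u_k]\|$ are at most
$\int_\Omega|u_k||w|$, which tends to zero. Thus every $\ev_\lambda$ is
attainable with $\cld=\cls$. Apply Lemma \ref{criterion} and Theorem
\ref{main}.
\end{proof}

Next let $\mathbb B_n$ be the unit ball of $\C^n$, and let $\clh(K)$ be
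the space with reproducing kernel
\[K(\bm z,\bm w)=\sum_{m=0}^\infty a_m\langle\bm z,\bm w\rangle^m,
\qquad a_m>0,\quad\frac{a_{m+1}}{a_m}\to1.\]
The coordinate functions are bounded multipliers of $\clh(K)$, although
a function in $H^\infty(\mathbb B_n)$ need not be. The polynomials are
dense, and homogeneous polynomials of different degrees are
orthogonal.

\begin{Theorem}\label{ball}
If $(a_m)$ is unbounded, then $\clh(K)$ does not have the transitive
algebra property.
\end{Theorem}

\begin{proof}
Write $f^{(m)}$ for the homogeneous part of $f$ of degree $m$. Take
$\cld=\C[\bm z]$ and
\[[x,y](\varphi)=\sum_m\langle(\varphi x)^{(m)},y^{(m)}\rangle\qquad
(\varphi\in H^\infty(\mathbb B_n)).\]
This is a finite combination of derivatives of $\varphi$ at $0$, so it
belongs to $\clf_{\mathbb B_n}$. Also $[x,y](p)=\langle M_px,y\rangle$
for polynomials $p$.

Fix a unit vector $\zeta\in\C^n$, $c\in\D$ and $\eps>0$. Choose a
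polynomial $q(t)=\sum_jq_jt^j$ with $\|q\|_{H^2(\D)}<1$ and
$\||q|^2-P_c\|_{L^1(\T)}<\eps$. Put
$\ell(\bm z)=\langle\bm z,\zeta\rangle$ and
\[u_k=\sqrt{a_k}\,\ell^k\,q(\ell),\]
where $k$ runs through a sequence along which $a_k\to\infty$. If $h$ is
a homogeneous polynomial of degree $m$, the reproducing property gives
$\langle h,\ell^m\rangle=h(\zeta)/a_m$. Hence
\[\|u_k\|^2=\sum_j|q_j|^2\frac{a_k}{a_{k+j}}\longrightarrow
\|q\|^2_{H^2(\D)}<1,\]
and, for $w\in\cld$,
\begin{equation}\label{coef}
[w,u_k](\varphi)=\sum_j\overline{q_j}\,\frac{\sqrt{a_k}}{a_{k+j}}\,
(\varphi w)^{(k+j)}(\zeta).
\end{equation}
The number $(\varphi w)^{(m)}(\zeta)$ is a Taylor coefficient of
$\varphi_\zeta w_\zeta$, so its modulus is at most
$\|\varphi\|_\infty\|w\|_\infty$. Therefore $\|[w,u_k]\|\to0$. Also
$[u_k,w]=0$ once $k>\deg w$.

Taking $w=u_k$ in \eqref{coef}, we get
\[[u_k,u_k](\varphi)=\sum_j\overline{q_j}\,\frac{a_k}{a_{k+j}}\,
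\widehat{\varphi_\zeta q}(j)\longrightarrow
\langle\varphi_\zeta q,q\rangle_{H^2(\D)},\]
uniformly for $\|\varphi\|_\infty\le1$. The limit is within $\eps$ of
$\varphi(c\zeta)$. Thus every point evaluation is attainable, and Lemma
\ref{criterion} and Theorem \ref{main} apply.
\end{proof}

Together with the known positive results, this gives two
characterizations.

\begin{Corollary}\label{scale}
Let $n\ge1$ and $s>0$. The Hilbert module on $\mathbb B_n$ with kernel
$(1-\langle\bm z,\bm w\rangle)^{-s}$ has the transitive algebra
property if and only if $s\le1$. In particular, the Hardy module of
$\mathbb B_n$ has it only for $n=1$.
\end{Corollary}

\begin{proof}
Here $a_{m+1}/a_m=(m+s)/(m+1)$. For $s>1$ the sequence $(a_m)$ is
unbounded, and Theorem \ref{ball} applies.

For $s\le1$ the kernel is a complete Nevanlinna--Pick kernel. On such
a space, every transitive algebra that contains all multiplication
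operators is weakly dense \cite{CGW}. Each multiplication operator is
the weak limit of the multiplications by the Fej\'er means of its
symbol. So a weakly closed unital algebra that contains
$M_{z_1},\ldots,M_{z_n}$ contains them all.
\end{proof}

\begin{Corollary}
A unilateral weighted shift with weights $0<\alpha_m\le1$ and
$\alpha_m\to1$ has the transitive algebra property if and only if it
is similar to the unweighted shift.
\end{Corollary}

\begin{proof}
The property is invariant under similarity, so sufficiency is
Arveson's theorem. If the weighted shift is not similar to the
unweighted one, then $\prod_m\alpha_m=0$. It is unitarily equivalent to
$M_z$ on $\clh(K)$, where $n=1$ and
$a_m=(\alpha_0\cdots\alpha_{m-1})^{-2}$. Now use Theorem \ref{ball}.
\end{proof}

\section{Quotient Modules}

We return to the modules \eqref{jordan}. Each factor $\clq_i$ is either
$H^2(\D)$ or $H^2(\D)\ominus\Theta_iH^2(\D)$ for an inner function
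$\Theta_i$. Write $S(\Theta)$ for the compression of the shift to
$H^2(\D)\ominus\Theta H^2(\D)$. We use two known results.
\begin{itemize}
\item[(a)] A weakly closed transitive algebra that contains a nonzero
compact operator contains every bounded operator (Lomonosov \cite{L};
see \cite[Chapter 8]{RR}).
\item[(b)] If $\Theta$ is a nonconstant inner function, then some
nonzero compact operator commutes with $S(\Theta)$ \cite{N2}. By
\cite{Sa}, it equals $\varphi(S(\Theta))$ for some
$\varphi\in H^\infty(\D)$.
\end{itemize}

\begin{Theorem}\label{blocks}
Let $\clq=\clq_1\otimes\cdots\otimes\clq_n$ be a nonzero doubly
commuting quotient module of $H^2(\D^n)$, $n\ge2$, and let $m$ be the
number of factors equal to $H^2(\D)$.

\textup{(i)} If $m\ge2$, then $\clq$ does not have the transitive
algebra property.

\textup{(ii)} If $m=0$, or if $m=1$ and each of the inner functions
$\Theta_i$ has a zero in $\D$, then $\clq$ has the transitive algebra
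property.
\end{Theorem}

\begin{proof}
Permute the variables so that $\clq=H^2(\D^m)\otimes\clq'$, where
$\clq'=\clq_{m+1}\otimes\cdots\otimes\clq_n$.

(i) By Theorem \ref{hardy} there is a proper weakly closed transitive
algebra $\cla_0$ on $H^2(\D^m)$ that contains the coordinate
multipliers. Let $\cla$ be the weakly closed span of the operators
$A\otimes B$, where $A\in\cla_0$ and $B\in\clb(\clq')$. It contains the
module operators of $\clq$. It is proper, because the matrix entries
of its members, relative to an orthonormal basis of $\clq'$, lie in
$\cla_0$.

An invariant subspace of $\cla$ reduces $I\otimes\clb(\clq')$, so it
has the form $\clm\otimes\clq'$. Here $\clm$ is invariant under
$\cla_0$, and hence trivial. Thus $\cla$ is transitive.

(ii) Let $\cla$ be a weakly closed transitive algebra containing the
module operators. By approximation with Fej\'er means, $\cla$ contains
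\begin{equation}\label{tensor}
I\otimes\varphi_{m+1}(S(\Theta_{m+1}))\otimes\cdots\otimes
\varphi_n(S(\Theta_n))
\end{equation}
for all $\varphi_i\in H^\infty(\D)$. If $m=0$, the first factor is
absent. By (b) we can make \eqref{tensor} nonzero and compact, and (a)
gives $\cla=\clb(\clq)$.

Let $m=1$. Write $\Theta_i=b_i\varphi_i$, where $b_i$ is a single
Blaschke factor. The range of $\varphi_i(S(\Theta_i))$ is the one
dimensional space $\varphi_iH^2(\D)\ominus\Theta_iH^2(\D)$. So
\eqref{tensor} equals $U_\xi U_\eta^*$ for some nonzero
$\xi,\eta\in\clq'$, where $U_\xi f=f\otimes\xi$. Put
\[\cli=U_\eta^*\cla U_\xi\subseteq\clb(H^2(\D)).\]
Since $U_\xi U_\eta^*$ and $M_z\otimes I$ belong to $\cla$, the space
$\cli+\C[M_z]$ is an algebra with $\cli$ as a two-sided ideal. For
$f\ne0$ the space $\cla U_\xi f$ is dense in $\clq$, so $\cli f$ is
dense in $H^2(\D)$.

By Arveson's theorem, $\cli+\C[M_z]$ is weakly dense in
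$\clb(H^2(\D))$. The weak closure of $\cli$ is then a nonzero two-sided
ideal of $\clb(H^2(\D))$, so it contains an operator $F$ of rank one.
As $U_\xi\cli U_\eta^*\subseteq\cla$, the rank one operator
$U_\xi FU_\eta^*$ belongs to $\cla$. By (a), $\cla=\clb(\clq)$.
\end{proof}

In particular, a nonzero Jordan block defined by Blaschke products has
the transitive algebra property if and only if at most one of its
factors is $H^2(\D)$. We have not decided the one case that Theorem
\ref{blocks} omits, in which $m=1$ and some $\Theta_i$ is a singular
inner function. Also, the algebras of Theorem \ref{main} leave the
graph of a nonscalar operator invariant, so they are not
$2$-transitive. We do not know whether a $2$-transitive algebra
containing $M_{z_1},\ldots,M_{z_n}$ must be weakly dense in
$\clb(H^2(\D^n))$.

\begin{thebibliography}{99}

\bibitem{APRS} A. Aleman, K.-M. Perfekt, S. Richter and C. Sundberg,
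\emph{Linear graph transformations on spaces of analytic functions},
J. Funct. Anal. 268 (2015), 2707--2734.

\bibitem{A} W. B. Arveson, \emph{A density theorem for operator
algebras}, Duke Math. J. 34 (1967), 635--647.

\bibitem{BSS} Sneha B, J. Sarkar and M. Seto, \emph{Invariant subspaces
of Jordan blocks of $H^2(\D^n)$}, arXiv:2605.25575.

\bibitem{BDFP} H. Bercovici, R. G. Douglas, C. Foias and C. Pearcy,
\emph{Confluent operator algebras and the closability property},
J. Funct. Anal. 258 (2010), 4122--4153.

\bibitem{BFP} H. Bercovici, C. Foias and C. Pearcy, \emph{Dual Algebras
with Applications to Invariant Subspaces and Dilation Theory}, CBMS
Regional Conf. Ser. in Math. 56, Amer. Math. Soc., 1985.

\bibitem{Br} S. W. Brown, \emph{Some invariant subspaces for subnormal
operators}, Integral Equations Operator Theory 1 (1978), 310--333.

\bibitem{CGW} G. Cheng, K. Guo and K. Wang, \emph{Transitive algebras
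and reductive algebras on reproducing analytic Hilbert spaces},
J. Funct. Anal. 258 (2010), 4229--4250.

\bibitem{D} Y. Domar, \emph{Translation invariant subspaces of weighted
$l^p$ and $L^p$ spaces}, Math. Scand. 49 (1981), 133--144.

\bibitem{L} V. I. Lomonosov, \emph{Invariant subspaces for the family
of operators which commute with a completely continuous operator},
Funct. Anal. Appl. 7 (1973), 213--214.

\bibitem{N1} E. A. Nordgren, \emph{Transitive operator algebras},
J. Math. Anal. Appl. 32 (1970), 639--643.

\bibitem{N2} E. A. Nordgren, \emph{Compact operators in the algebra
generated by essentially unitary $C_0$ operators}, Proc. Amer. Math.
Soc. 51 (1975), 159--162.

\bibitem{O} OpenAI, \emph{Backward intertwiners and a transitive
commutant}, preprint, 2026 (cited from memory; details not verified).

\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Invariant Subspaces},
Springer, 1973.

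\bibitem{Ri} S. Richter, \emph{Invariant subspaces of the Dirichlet
shift}, J. Reine Angew. Math. 386 (1988), 205--220.

\bibitem{Sa} D. Sarason, \emph{Generalized interpolation in
$H^\infty$}, Trans. Amer. Math. Soc. 127 (1967), 179--203.

\bibitem{S} J. Sarkar, \emph{Jordan blocks of $H^2(\D^n)$}, J. Operator
Theory 72 (2014), 371--385.

\end{thebibliography}

\end{document}
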